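# Persistence at zero growth rate: the critical case for cyclic competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic population models are usually classified by the sign of a growth rate $\Lambda$ computed on the extinction set. Nguyen and Strickler proved extinction in temporal average at $\Lambda=0$ for several models, and asked whether persistence is possible there. We show that it is, even for three Lotka–Volterra competitors driven by nondegenerate white noise. More generally, we solve the critical case for Kolmogorov diffusions in which $n\ge3$ species replace one another cyclically. We introduce a second invariant $\delta$, which can take any real value. The process is persistent if $\delta<0$, null recurrent if $0\le\delta\le2$, and transient if $\delta>2$. Just above the threshold, the fraction of time during which all species are abundant is of order $\Lambda^\delta$ if $\delta>0$, and stays bounded below if $\delta<0$. For $n=3$, this is the one case with nonzero invasion rates left open in the classification of Hening, Nguyen and Schreiber.

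## 1 Introduction

Whether species sharing a random environment can coexist is a central question of theoretical ecology. The standard approach is to compute, in each stationary regime where some species are missing, the rates at which these species would grow if they were introduced at low density. These invasion rates combine into a threshold $\Lambda$. The community persists when $\Lambda>0$ [SBA11, B18, HN18], and for many models $\Lambda<0$ implies extinction.

Much less is known when $\Lambda=0$. Baxendale [Bax91] proved null recurrence for nondegenerate diffusions having a fixed point with zero Lyapunov exponent. Nguyen and Strickler [NS20] gave a comparison method that yields extinction in temporal average, and applied it to five models. Coexistence also fails at the threshold for zero-sum replicator dynamics [HI09], for Volterra–Lyapunov stable systems [RO26] and for a class of Gause systems [SVR26]. The conclusion of [NS20] asks whether a critical model can be persistent, even in a weak sense.

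The critical case is also a gap in the known classifications. Hening, Nguyen and Schreiber [HNS22] classify three-species diffusions with nonzero invasion rates, with one exception: rock–paper–scissors systems in which the product of the invasion rates equals the product of the exclusion rates. Bakhtin, Raquépas and Young [BRY25] exclude the same situation for planar diffusions by a hyperbolicity assumption.

We settle this case, and its analogue for any number of species, under regularity and growth conditions but without monotonicity. The mechanism is as follows. Near the extinction set the species dominate in turn. At logarithmic distance $V$ from the interior, a full tour lasts about $V/\nu$. While a single species dominates, $V$ has no average drift, and over a tour its variance grows at a mean rate $\sigma^2$. However, the $n$ short periods in which one species replaces another add an average amount $m$ to $V$. The resulting drift $m\nu/V$ is invisible to invasion rates, yet it has exactly the order needed to compete with the noise. Thus $V$ behaves like a Bessel process of dimension $\delta=1+2m\nu/\sigma^2$. A negative dimension gives persistence, which answers the question of [NS20] in the strong sense. The same number governs the onset of coexistence, in contrast with the linear scaling found near a fixed point in [Bax94].

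Several ideas come from elsewhere. A Bessel process arises for a similar reason in polling systems with switchover times [CPR98]; see also [MM03]. The number $m$ is a stochastic counterpart of the integral that decides the stability of a neutral planar polycycle [Che68]. We use average Lyapunov functions [Hof81, B18], the matrix of invasion rates of a cycle [Hof94], perturbed test functions [Kus84], and Lamperti's treatment of asymptotically vanishing drifts [Lam].

Section 2 contains the general results and their proofs. Section 3 applies them to three models, including a persistent critical Lotka–Volterra system.

## 2 Notations and results

### 2.1 The model and the main theorems

Let $n\ge3$; indices are taken modulo $n$. For $x\in\mathcal M=\mathbb R_+^n\setminus\{0\}$, put $S=\sum_ix_i$ and $y=x/S$. Let $\mathcal M_+=(0,\infty)^n$, and let $\mathcal M_0=\mathcal M\setminus\mathcal M_+$ be the extinction set. The face $\mathcal M_J$ is the set of $x\in\mathcal M$ with $x_j=0$ for $j\notin J$, and $\mathcal M_{\{i\}}$ is the $i$-th axis. We consider

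$$dX^i_t=X^i_t\Big[\big(F_i+\tfrac12a_{ii}\big)(X_t)\,dt+(\Sigma(X_t)\,dB_t)_i\Big],\qquad a=\Sigma\Sigma^T, \tag{1}$$

so that $F_i$ is the drift of $\log X^i$. We write $\Pi_t=\frac1t\int_0^t\delta_{X_s}ds$.

Derivatives are taken in logarithmic coordinates: $\partial_i=x_i\,\partial/\partial x_i$. Thus

$$L=F\cdot\nabla+\tfrac12\sum_{i,j} a_{ij}\partial_i\partial_j,\qquad \Gamma(f,g)=\langle\nabla f,a\nabla g\rangle,\qquad\Gamma f=\Gamma(f,f).$$

When $Lf$ or $\nabla f$ extends continuously to $\mathcal M$, we keep the same notation for the extension. The letters $c,C$ denote positive constants that may change from line to line.

**Assumption 2.1.** There exist $\beta,N>0$ such that:

(a) $F$ and $\Sigma$ are locally Lipschitz in $x\in\mathcal M$, with local Lipschitz constant at most $C(1+S)^N/S$, and $cI\le a\le CI$;

(b) $|F|\le C(1+S^\beta)$ and $y\cdot F\le C-cS^\beta$;

(c) $\liminf_{x\to0}F_i(x)>0$ for all $i$.

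Set $w=1+S^\beta/\beta-\log S\ge1$ and $\rho=1+S^{2\beta}$. We have $y\cdot F\le L\log S\le y\cdot F+C$ and $Lw=(S^\beta-1)L\log S+\frac\beta2S^\beta\,\Gamma(\log S)$. Hence, for some compact set $K_0=\{w\le w_0\}\subset\mathcal M$,

$$|\nabla w|^2+|Lw|\le C\rho,\qquad Lw\le-c\rho\ \text{ outside }K_0. \tag{2}$$

So (1) defines a non-explosive process on $\mathcal M$, which preserves the relative interior of each face.

On the $i$-th axis, use the variable $s=\log x_i$ and put $D_i(s)=\int_0^s2F_i/a_{ii}$. The axis carries a unique invariant probability $\mu_i(ds)\propto a_{ii}^{-1}e^{D_i}ds$. The invasion rates are $\lambda_{ij}=\mu_iF_j$, and $\lambda_{ii}=0$.

**Assumption 2.2.** For all $i$, $\lambda_{i,i+1}>0$, and $\lambda_{ij}<0$ for $j\notin\{i,i+1\}$.

For $n=3$ these are the rock–paper–scissors systems of [HNS22]. By Lemma 2.6 below, the $\mu_i$ are the only ergodic measures on $\mathcal M_0$. The usual threshold is therefore

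$$\Lambda=\max_{q}\min_i(\lambda q)_i,$$

where $q$ ranges over probability vectors.

Let $Z_{kj}=|\lambda_{k-1,j}|/\lambda_{k-1,k}$ for $j\ne k$, and $Z_{kk}=0$. This matrix is nonnegative and irreducible, and $(\lambda q)_{k-1}=\lambda_{k-1,k}(q-Zq)_k$. By the Perron–Frobenius theorem, $\Lambda=0$ if and only if $Z$ has spectral radius one. For $n=3$ this reads $\prod_i\lambda_{i,i+1}=\prod_i|\lambda_{i,i-1}|$.

**From now on, Assumptions 2.1 and 2.2 hold and $\Lambda=0$.** Then $\lambda$ has rank $n-1$, and there are unique probability vectors $p,\theta$, with positive entries, such that

$$\lambda p=0,\qquad\theta^T\lambda=0.$$

We set

$$V=w-\sum_jp_j\log y_j=1+\frac{S^\beta}{\beta}-\sum_jp_j\log x_j,\qquad H=LV .$$

The function $V\ge1$ is proper on $\mathcal M_+$, and $\mu_iH=0$ for all $i$. In the notation of [B18, NS20], this is the critical case $\Lambda^-(H)=\Lambda^+(H)=0$.

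Call $h$ *centred* if $\mu_ih=0$ for all $i$. For such $h$, define

$$g_h=\sum_iy_i\,g_i(\log S),\qquad\text{where}\quad g_i'(s)=2e^{-D_i(s)}\int_{-\infty}^sh\,a_{ii}^{-1}e^{D_i}, \tag{3}$$

the integral being taken along the $i$-th axis. Then $Lg_h=h$ on the axes. In particular, $\tilde V=V-g_H$ satisfies $L\tilde V=0$ on the axes.

**Definition 2.3.** We set

$$\sigma^2=\sum_i\theta_i\,\mu_i(\Gamma\tilde V),\qquad \nu=\frac1n\sum_i\sum_{k=2}^{n-1}(k-1)\,\theta_i\,|\lambda_{i,i+k}|\,p_{i+k},$$

$$m=\sum_im_i,\qquad m_i=\lim_{z\downarrow0}\ \mathbb E_{e_i+ze_{i+1}}\int_0^\infty L\tilde V(X_t)\,dt .$$

The *dimension* of the cycle is

$$\delta=1+\frac{2m\nu}{\sigma^2}.$$

The limits exist by Lemma 2.8. Adding constants $c_i$ to the $g_i$ changes $m_i$ by $c_i-c_{i+1}$, so it does not change $m$. Clearly $\nu>0$. Also $\sigma^2>0$, because $\partial_j\tilde V=-p_j$ where $x_j=0$. Computing $\delta$ only involves the processes with one or two species.

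**Theorem 2.4.** *Let $X_0=x\in\mathcal M_+$.*

1. *If $\delta<0$, then $X$ is stochastically persistent. It has a unique invariant probability $\pi$ on $\mathcal M_+$, the law of $X_t$ converges to $\pi$ in total variation, and $\Pi_t\to\pi$ almost surely. For $s\ge0$, one has $\pi(V^s)<\infty$ if and only if $s<-\delta$.*
2. *If $0\le\delta\le2$, then $X$ is null recurrent. Almost surely, it visits every nonempty open subset of $\mathcal M_+$ at arbitrarily large times, but $\Pi_t(K)\to0$ for every compact $K\subset\mathcal M_+$.*
3. *If $\delta>2$, then $X$ is transient and $\min_iX^i_t\to0$ almost surely.*

*Moreover, if $\delta>0$, then $V(X_t)^2/(\sigma^2t)$ converges in law to the chi-square distribution with $\delta$ degrees of freedom.*

To describe the passage through the threshold, let $\hat F$ satisfy the Lipschitz bound in (a) and $|\hat F|\le C(1+S^\beta)$. Replace $F$ by $F+\varepsilon\hat F$. Denote the new generator by $L_\varepsilon=L+\varepsilon\hat F\cdot\nabla$ and the new threshold by $\Lambda(\varepsilon)$. We shall see that $\Lambda'(0)$ exists.

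**Theorem 2.5.** *Assume $\Lambda'(0)>0$. For small $\varepsilon>0$ there is a unique invariant probability $\pi_\varepsilon$ on $\mathcal M_+$. For every compact $K\subset\mathcal M_+$ with nonempty interior, as $\varepsilon\downarrow0$,*

$$\pi_\varepsilon(K)\asymp\begin{cases}1&\text{if }\delta<0,\\ 1/|\log\Lambda(\varepsilon)|&\text{if }\delta=0,\\ \Lambda(\varepsilon)^\delta&\text{if }\delta>0.\end{cases}$$

Here $\asymp$ means that the ratio stays between two positive constants. The rest of this section proves these theorems.

### 2.2 Lyapunov functions

**Lemma 2.6.** *Let $J$ be a nonempty proper subset of $\{1,\dots,n\}$.*

(i) *The ergodic measures on $\mathcal M_J$ are the $\mu_i$, $i\in J$.*

(ii) *Let $q\in\mathbb R^n$ satisfy $(\lambda q)_i<0$ for all $i\in J$. There are $A>0$, a function $\chi\in C_c^\infty(\mathcal M)$ and a compact set $K\subset\mathcal M\setminus\mathcal M_J$ such that $u=q\cdot\log y+Aw+\chi$ satisfies $Lu\le-c\rho$ outside $K$.*

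Since $|Lu|+\Gamma u\le C\rho$, part (ii) implies that for each small $\gamma>0$,

$$Le^{\gamma u}\le(-c\rho+C\mathbf 1_K)\,e^{\gamma u}. \tag{4}$$

**Proof.** We first show that (i) for a given $J$ implies (ii) for that $J$. By (2), we can choose $A$ so that $h=L(q\cdot\log y+Aw)\le-\rho$ outside a compact subset of $\mathcal M$. For $i\in J$ we have $\mu_ih=(\lambda q)_i<0$.

On the one-point compactification of $\mathcal M_J$, extend $(h+L\chi)/\rho$ by the value $-1$. The extension is bounded and upper semicontinuous. By the minimax theorem,

$$\inf_\chi\ \max\frac{h+L\chi}{\rho}=\max_{\mu}\ \inf_\chi\ \mu\Big(\frac{h+L\chi}{\rho}\Big),$$

where $\mu$ ranges over the probabilities on the compactification. The last infimum is $-\infty$ unless the finite measure $\rho^{-1}\mu$ on $\mathcal M_J$ annihilates every $L\chi$. Such a measure is invariant, by Echeverría's theorem [EK86, Theorem 4.9.17] and uniqueness for (1). It is then a nonnegative combination of the $\mu_i$, so $\mu(h/\rho)<0$. Both sides are therefore negative. For a suitable $\chi$ and small $c$, the set $K=\{Lu\ge-c\rho\}$ is compact and misses $\mathcal M_J$.

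Now (i) holds for singletons, hence so does (ii). It remains to show that the relative interior of a proper face $\mathcal M_J$ with $|J|\ge2$ carries no invariant probability. If it did, the elliptic diffusion on it would be recurrent.

Choose $i\in J$ with $i+1\notin J$. For each $j\in J\setminus\{i\}$, apply (ii) to the set $\{i\}$ and $q=e_j$, and call the result $u_j$. On the face, $\sum_je^{\gamma u_j}$ is superharmonic on $\{y_i>1-c\}$ for some $c$, by (4). It is bounded below by a positive constant on $\{y_i\le1-c\}$, and it tends to $0$ at $e_i$. So the process started near $e_i$ avoids $\{y_i\le1-c\}$ with positive probability, which contradicts recurrence. ∎

We now introduce notation for error terms. The *cycle* is $\mathcal C=\bigcup_i\mathcal M_{\{i,i+1\}}$, and $d=\min_i(1-y_i-y_{i+1})$ measures the distance to it.

- $\mathcal A$ is the set of functions $h$ on $\mathcal M$ such that, for every $\eta>0$, there are $\gamma,C>0$ with
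$$|h(x)|\le Ce^{\eta w(x)},\qquad|h(x)-h(x')|\le Ce^{\eta w(x)}\Big(\frac{|x-x'|}{S(x)}\Big)^\gamma$$
whenever $\frac12\le S(x')/S(x)\le2$. Note that $w(x')\asymp w(x)$ in this range. The set $\mathcal A$ is an algebra containing $F_i$, $a_{ij}$, $w$, $y_j$, $y_j\log y_j$ and $H$.
- $\mathcal A^2$ is the set of $g\in\mathcal A$ that are $C^2$ on $\mathcal M_+$, with $\partial_ig$ and $\partial_i\partial_jg$ in $\mathcal A$.
- $\mathcal O(1)$ denotes any function $h$ on $\mathcal M_+$ for which there is $k\ge0$ such that, for every $\eta>0$, there are $\gamma,C>0$ with
$$|h|\le Ce^{\eta w}(1+V^kd^\gamma).$$
This class is stable under sums and products. We put $\mathcal O(\varphi)=\varphi\,\mathcal O(1)$.

We write $h\equiv h'$ if $h-h'=\mathcal O(V^{-k})$ for all $k$. Two elements of $\mathcal A$ that agree on $\mathcal C$ satisfy $h\equiv h'$.

The next lemma allows us to treat an $\mathcal O(1)$ term as if it were bounded. Let $\mathcal R$ be the ray $\{(1,z,\dots,z):0<z\le1\}$.

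**Lemma 2.7.** *If $h=\mathcal O(1)$, there are $\eta>0$ and a smooth function $W\ge|h|+e^{\eta w}$ on $\mathcal M_+$, bounded on $\mathcal R$, such that*

$$LW\le-c\rho W+C,\qquad|\nabla W|\le C\rho^{1/2}W.$$

**Proof.** Fix a small $\eta$, and take $k$ and $\gamma\le\eta$ from the definition of $\mathcal O(1)$. Call a set $J$ *bad* if it is contained in no $\{i,i+1\}$.

Let $J$ be bad and proper. Choose $j\in J$ with $j-1\notin J$, and $l\in J\setminus\{j,j+1\}$. For large $A$, the vector $q=Ae_j+e_l$ satisfies $(\lambda q)_i<0$ for all $i\in J$. Perturbing it, we get such a vector $q^J$ that is positive on $J$ and zero elsewhere. Let $u_J$ be given by Lemma 2.6, and put $U_J=e^{\gamma_Ju_J}$. For the full set $E=\{1,\dots,n\}$, put $q^E=p$ and $U_E=e^{-\gamma_EV}$. On each sublevel set of $w$, we have $U_J\asymp\prod_j y_j^{\gamma_Jq^J_j}$.

Choose the $\gamma_J>0$ in order of increasing $|J|$, so small that (4) holds for proper $J$, that $\gamma_J\sum_jq_j^J\le\gamma$, and that $\gamma_Jq^J\le\gamma_Iq^I$ on $I$ for every bad $I\subset J$. On the compact set in (4), $w$ is bounded and $\max_{j\notin J}y_j\ge c$. Hence, for bad proper $J$,

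$$LU_J\le-c\rho\,U_J+C\sum_{j\notin J}U_{J\cup\{j\}}.$$

Let $U$ be a positive combination of these $U_J$, with coefficients increasing fast enough with $|J|$. (For $n=3$ there are none, and $U=0$.) Then $LU\le-c\rho U+CU_E$.

At each point of $\mathcal M_+$, the set $\{j:y_j\ge d/n\}$ is bad. Thus $d^\gamma\le C(U+e^{\gamma w}U_E)$. Since $V^{2k}U_E$ is bounded,

$$|h|\le C(e^{2\eta w}+V^{2k}d^{\gamma})\le C(e^{2\eta w}+V^{2k}U).$$

Let $W$ be a large multiple of the last expression. We have $L(V^{2k}U)\le V^{2k}(LU+C\rho U/V)$. Together with (2) and the properness of $V$, this gives the drift inequality. The gradient bound is immediate. Every bad set contains an index other than $1$, so $U\le Cz^c$ on $\mathcal R$, and $W$ is bounded there. ∎

### 2.3 The Poisson equation on the cycle

Define

$$\omega_i=y_iLy_{i+1}-y_{i+1}Ly_i,\qquad\alpha_i=y_i\nabla y_{i+1}-y_{i+1}\nabla y_i,$$

and put $\omega=\frac1n\sum_i\omega_i$ and $\alpha=\frac1n\sum_i\alpha_i$. The function $\omega_i$ and the components of $\alpha_i$ belong to $y_iy_{i+1}\mathcal A$. On $\mathcal M_{\{i,i+1\}}$ we have $\omega_i=Ly_{i+1}$ and $\alpha_i=\nabla y_{i+1}$. Both vanish on the other faces of $\mathcal C$. So $\omega$ is the rate at which the process winds around the cycle.

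A centred function need not be of the form $Lg$ on $\mathcal C$. The next lemma shows that a multiple of $\omega$ is the only correction needed.

**Lemma 2.8.** *Let $h\in\mathcal A$ be centred, and put $\tilde h=h-Lg_h$. The limits*

$$m_i(h)=\lim_{z\downarrow0}\mathbb E_{e_i+ze_{i+1}}\int_0^\infty\tilde h(X_t)\,dt$$

*exist. With $m(h)=\sum_im_i(h)$, there is $g\in\mathcal A^2$ such that $\nabla g=\nabla g_h$ on the axes and*

$$h\equiv Lg+m(h)\,\omega .$$

**Proof.** *Step 1: the axes.* For large $|s|$, we have $|w'|\ge1/2$ and $D_i'/w'\le-c$. As $h$ is centred, the integral in (3) may be taken, up to sign, over either half-line ending at $s$. Choosing the one that does not contain $0$ gives $|g_i'|\le Ce^{\eta w}$ for every $\eta>0$. The equation $\frac12a_{ii}g_i''+F_ig_i'=h$ then shows that $g_h\in\mathcal A^2$. So $\tilde h$ belongs to $\mathcal A$ and vanishes on the axes.

*Step 2: the potential on a face.* We work in the relative interior of $\mathcal M_{\{1,2\}}$, with coordinates $s=\log S$ and $\xi=\log(x_2/x_1)$. Below, $\eta>0$ is any small number, and $\gamma>0$ is small depending on $\eta$. By Step 1, $|\tilde h|\le Ce^{\eta w-\gamma|\xi|}$.

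Lemma 2.6 with $q=e_1-e_2$ gives $u=-\xi+Aw+\chi$ with $Lu\le-c\rho$ on the whole face. By (4), $e^{\gamma u(X_t)+ct}$ is a supermartingale. Hence $\xi(X_t)\to+\infty$ almost surely.

Let $\Theta(t)=\int_{-\infty}^tdv/\cosh(\gamma v)$. Since $|\Theta''|\le\gamma\Theta'$, we have $L\Theta(u+k)\le-c\,\Theta'(u+k)$ for all $k\in\mathbb R$. On $K_0$, the function $u+\xi$ is bounded. Itô's formula therefore gives, uniformly in $k$ and $x$,

$$\mathbb E_x\int_0^\infty\big(\mathbf 1_{K_0}e^{-\gamma|\xi-k|}\big)(X_t)\,dt\le C\min\big(1,e^{\gamma(u(x)+k)}\big). \tag{5}$$

By (2), the functions $Q=e^{\eta w}/\cosh(\gamma\xi)$ and $Q_k=e^{\eta w+\gamma(\xi-k)}$ satisfy

$$LQ\le(-c+C\mathbf 1_{K_0})Q,\qquad LQ_k\le(-c+C\mathbf 1_{K_0})Q_k. \tag{6}$$

Combining the first inequality with (5), and taking $\gamma A\le\eta$, we get

$$\mathbb E_x\int_0^\infty|\tilde h|(X_t)\,dt\le Ce^{\eta w(x)}\min\big(1,e^{-\gamma\xi(x)}\big). \tag{7}$$

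So $G(x)=\mathbb E_x\int_0^\infty\tilde h(X_t)\,dt$ is well defined and obeys the same bound.

*Step 3: the limit as $\xi\to-\infty$.* Let $k\le-1$ and $k\le\xi(x)\le k+1$, and let $\tau$ be the hitting time of $\{\xi=k+1\}$. By (5) and (6),

$$e^\gamma\,\mathbb E_xe^{\eta w(X_\tau)}+c\,\mathbb E_x\int_0^\tau Q_k(X_t)\,dt\le Q_k(x)+C. \tag{8}$$

Let $P_k(s,\cdot)$ be the law of $\log S(X_\tau)$ when $x=(s,k)$, and put $G_k=G(\cdot,k)$. Before time $\tau$ we have $|\tilde h|\le Ce^{\gamma k}Q_k$. So (8) gives

$$P_ke^{\eta w}\le e^{-\gamma}e^{\eta w}+C,\qquad|G_k-P_kG_{k+1}|\le Ce^{\gamma k+\eta w}. \tag{9}$$

For bounded $s$, the coefficients of $L$ in the coordinates $(s,\xi)$ are bounded, Lipschitz and elliptic, uniformly in $\xi$. Harnack's inequality then gives $P_k(s,\cdot)\ge c_IP_k(0,\cdot)$ for $s$ in any compact interval $I$, with $c_I$ independent of $k$.

We use Harris' theorem in the form of [HM11, Theorem 3.1]. It states that a Markov kernel $P$ satisfying this minorisation and the first inequality of (9) satisfies $\|Pf\|\le\varrho\|f\|$, where

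$$\|f\|=\inf_{c\in\mathbb R}\ \sup\frac{|f-c|}{1+be^{\eta w}},$$

and where $\varrho<1$ and $b>0$ depend only on the constants in these two conditions. Thus $\|G_k\|\le\varrho\|G_{k+1}\|+Ce^{\gamma k}$. Iterating, we find $\gamma'\in(0,\gamma)$ such that

$$|G(s,k)-G(0,k)|\le Ce^{\gamma'k+\eta w}\qquad\text{for all real }k\le0.$$

Applying (8) from $x=(0,l)$, with $k\le l\le k+1$, now gives $|G(0,l)-G(0,k+1)|\le Ce^{\gamma'k}$. Hence $m_1(h)$ exists, and $|G-m_1(h)|\le Ce^{\eta w+\gamma'\xi}$ for $\xi\le0$.

*Step 4: regularity and gluing.* Put $\hat G=G-m_1(h)y_1$. After decreasing $\gamma$, we have $|\hat G|\le Ce^{\eta w-\gamma|\xi|}$. By interior regularity, $\hat G$ is $C^2$ and

$$L\hat G=-\tilde h+m_1(h)\,\omega_1\quad\text{on the face.}$$

Apply the Schauder estimates [GT01, Chapter 6] in logarithmic coordinates, on balls whose radius is a large negative power of $1+S$. After rescaling, the coefficients have bounded Lipschitz norms, so only powers of $1+S$ are lost. Hence, for every $\eta$ and some $\gamma$, the $C^{2,\gamma}$ norm of $\hat G$ on unit balls is at most $Ce^{\eta w}$. By interpolation, its derivatives of order at most two are bounded by $Ce^{\eta w-\gamma|\xi|}$, with a smaller $\gamma$.

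These functions are then Hölder in $(s,y_2)$ up to the axes, with constants $Ce^{\eta w}$. Indeed, suppose that $y_2$ changes by a small amount $t$. If $y_1y_2\ge\sqrt t$, then $\xi$ changes by $O(\sqrt t)$. Otherwise both values of the function are $O(e^{\eta w}t^{\gamma/2})$.

Let $\hat G_1(x)$ be $\hat G(x_1,x_2)$ times a smooth function of $y_1+y_2$ that vanishes on $[0,\frac12]$ and equals $1$ near $1$. Then $\hat G_1\in\mathcal A^2$, and it vanishes with its derivatives where $x_1x_2=0$. Define $\hat G_i$ in the same way on each face. On $\mathcal C$,

$$\tilde h=-\sum_iL\hat G_i+\sum_im_i(h)\,\omega_i .$$

Choose $v\in\mathbb R^n$ with $v_{i+1}-v_i=m_i(h)-m(h)/n$. On $\mathcal C$, the last sum equals $L(v\cdot y)+m(h)\omega$. So $g=g_h-\sum_i\hat G_i+v\cdot y$ has the required properties. ∎

### 2.4 Reduction to a Bessel operator

We first show that $\omega$ may be replaced by $\nu/V$. Put $\zeta_j=w-\log y_j$. Then $V=p\cdot\zeta$ and $1\le\zeta_j\le V/p_j$. The functions $\partial_i\zeta_j$ and $L\zeta_j$ belong to $\mathcal A$, and $\mu_iL\zeta_j=-\lambda_{ij}$. Define

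$$T_j=\sum_{k=0}^{n-1}\frac kn\,y_{j+k},\qquad T=\frac1V\sum_jp_j\zeta_jT_j\in[0,1].$$

Each $T_j$ is an angle along the cycle, cut on the face $\mathcal M_{\{j-1,j\}}$. Checking face by face gives $LT_j\equiv\omega-\omega_{j-1}$ and $\nabla T_j\equiv\alpha-\alpha_{j-1}$. Since $y_j\zeta_j\in\mathcal A$, it follows that

$$\nabla(VT)=V\alpha+\mathcal O(1),\qquad L(VT)\equiv V\omega+h_0,$$

where

$$h_0=\sum_jp_j\big(T_jL\zeta_j+\Gamma(T_j,\zeta_j)-\zeta_j\omega_{j-1}\big)\in\mathcal A .$$

Put $h_1=\langle\alpha,a\nabla V\rangle-h_0$. Expanding $L(VT)=V\,LT+TH+\Gamma(T,V)$, we obtain

$$\nabla T=\alpha+\mathcal O(V^{-1}),\qquad \omega-LT=\frac{h_1}V+\sum_j\frac{p_j\zeta_j}{V^2}\,T_jH+\mathcal O(V^{-2}). \tag{10}$$

For $h\in\mathcal A$, write $\bar h=\sum_i\theta_i\mu_ih$. On the $i$-th axis, $h_1=-\sum_jp_jT_jL\zeta_j$, and $T_{i+k}=(n-k)/n$ for $1\le k\le n-1$. Using $\lambda p=0$, we get

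$$\bar h_1=\sum_i\theta_i\sum_{k=1}^{n-1}\frac{n-k}n\,\lambda_{i,i+k}\,p_{i+k}=\nu. \tag{11}$$

Each $T_jH$ is centred, because $T_j$ is constant on each axis.

Let $\varphi$ be a positive function of $V$. A *symbol of size $\varphi$* is a smooth function $\psi$ of $(\zeta_1,\dots,\zeta_n)$ whose derivatives of order $k\ge0$ are bounded by $C_k\varphi V^{-k}$. For such a function, $\nabla\psi$ and $L\psi$ are $\mathcal O(\varphi/V)$.

**Lemma 2.9.** *Let $h\in\mathcal A$, and let $\psi$ be a symbol of size $\varphi$. Assume that $h$ is centred, or that $\psi$ is a function of $V$ alone. Then there is a $C^2$ function $\chi$ such that*

$$L\chi=\psi\,(h-\bar h)+\mathcal O(\varphi/V),\qquad\nabla\chi=\mathcal O(\varphi),\qquad|\chi|\le C\varphi V+\mathcal O(\varphi).$$

**Proof.** Suppose that $h$ is centred, and take $g$ from Lemma 2.8. By (10), $L(g+m(h)T)=h+\mathcal O(V^{-1})$. So $\chi=\psi\cdot(g+m(h)T)$ works.

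Now let $\psi=\psi(V)$. The range of $\lambda$ is the orthogonal complement of $\theta$. So there is a linear combination $\ell$ of the $\zeta_j$ such that $h-\bar h-L\ell$ is centred. We have

$$\psi\,(h-\bar h)=L(\psi\ell)+\psi\,(h-\bar h-L\ell)-\psi'(V)\,\ell\,H+\mathcal O(\varphi/V).$$

As $\psi'(V)\ell$ is a symbol of size $\varphi$, the first case applies to the second and third terms on the right. Adding the resulting functions to $\psi\ell$ gives $\chi$. ∎

Call a smooth $f:[1,\infty)\to\mathbb R$ *admissible* if $f'$ never vanishes and $|f^{(k+1)}(r)|\le C_kr^{-k}|f'(r)|$ for all $k$. Put

$$\kappa=-\sum_i\theta_i\,\mu_i(\hat F\cdot\nabla\tilde V),\qquad\mathcal B_\varepsilon f=\frac{\sigma^2}2\Big(f''+\frac{\delta-1}rf'\Big)-\kappa\varepsilon f'.$$

**Proposition 2.10.** *There are $\eta>0$ and a continuous function $W\ge e^{\eta w}$, bounded on $\mathcal R$, with the following property. Let $f$ be admissible and put $\varphi=|f'(V)|$. For $0\le\varepsilon\le\varepsilon_0$ there is $\Phi_f\in C^2(\mathcal M_+)$ such that, on $\{V\ge r_0\}$,*

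$$L_\varepsilon\Phi_f\le\mathcal B_\varepsilon f(V)+C\varphi\,(V^{-1}+\varepsilon)^2, \tag{12}$$

$$\varphi V^{-2}W-C\varphi\,(V^{1/2}+\varepsilon V)\le\Phi_f-f(V)\le C\varphi\,(W+\varepsilon V). \tag{13}$$

*The constants $C,r_0,\varepsilon_0>0$ depend on $f$ only through the $C_k$.*

**Proof.** Lemma 2.8 gives $H\equiv Lg+m\omega$. Put $u=-g-mT$ and $b=\nabla V-\nabla g-m\alpha$. The components of $b$ are in $\mathcal A$, and $b=\nabla\tilde V$ on the axes. By (10),

$$L(V+u)\equiv m(\omega-LT)=\mathcal O(V^{-1}),\qquad\nabla(V+u)=b+\mathcal O(V^{-1}).$$

Let $\Phi_1=f(V)+f'(V)u+\frac12f''(V)u^2$. A direct computation gives $\nabla\Phi_1=f'b+\mathcal O(\varphi/V)$ and

$$L\Phi_1=f'\,L(V+u)+\tfrac12f''\,\Gamma(V+u)+\mathcal O(\varphi/V^2).$$

Write $\vartheta=V^{-1}+\varepsilon$. Using (10) again,

$$L_\varepsilon\Phi_1=\frac{mf'}V\,h_1+\sum_j\frac{mp_j\zeta_jf'}{V^2}\,T_jH+\frac{f''}2\langle b,ab\rangle+\varepsilon f'\,\hat F\cdot b+\mathcal O(\varphi\vartheta^2).$$

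Lemma 2.9 applies to each term, with size $\varphi/V$ for the first three and $\varepsilon\varphi$ for the fourth. The averages of $h_1$, $T_jH$, $\langle b,ab\rangle$ and $\hat F\cdot b$ are $\nu$, $0$, $\sigma^2$ and $-\kappa$. Recall that $m\nu=\sigma^2(\delta-1)/2$. Subtracting the corresponding functions $\chi$ from $\Phi_1$, we obtain $\Phi_2$ with

$$|L_\varepsilon\Phi_2-\mathcal B_\varepsilon f(V)|\le C\varphi\vartheta^2h_*,\qquad|\Phi_2-f(V)|\le C\varphi\,(h_*+\varepsilon V).$$

Here $h_*\ge1$ is an $\mathcal O(1)$ function. It does not depend on $f$ or $\varepsilon$, since the construction uses a fixed finite list of elements of $\mathcal A$.

Apply Lemma 2.7 to $h_*^5$ to get $W$. Then $h_*\le W$ and $h_*\le V^{1/2}+V^{-2}W$. For $V$ large and $\varepsilon$ small,

$$L_\varepsilon(\varphi\vartheta^2W)\le\varphi\vartheta^2\,(LW+C\vartheta\rho W)\le\varphi\vartheta^2\,(C-cW).$$

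So $\Phi_f=\Phi_2+A\varphi\vartheta^2W$ satisfies (12) and (13) when $A$ is large. ∎

For $\varepsilon=0$ and fixed $f$, both estimates extend to all of $\mathcal M_+$ after increasing $C$, since $\{V\le r_0\}$ is compact.

### 2.5 Proofs of the theorems

In logarithmic coordinates, $X$ is a non-explosive elliptic diffusion on $\mathbb R^n$. Let $\tau$ be the hitting time of $\{V\le r_0\}$, where $r_0$ is taken as large as needed. We use the following classical facts [Bha78], [Kha12, Chapters 3–4].

- The process is recurrent if and only if $\tau<\infty$ almost surely from every point. Otherwise $V(X_t)\to\infty$ almost surely.
- It has an invariant probability $\pi$ if and only if $\mathbb E_x\tau<\infty$ for all $x$. Then $\pi$ is unique and the convergences in Theorem 2.4(1) hold. Moreover, if $h\ge0$ and $\pi h<\infty$, then $\mathbb E_x\int_0^\tau h(X_t)\,dt<\infty$ for almost every $x$.
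- If there is no invariant probability, then $\Pi_t(K)\to0$ almost surely for every compact $K$.

**Proof of Theorem 2.4.** We take $\varepsilon=0$ and write $V_t=V(X_t)$. Note that $\mathcal B_0r^k=\frac{\sigma^2}2k(k+\delta-2)r^{k-2}$.

*Recurrence for $\delta\le2$.* For $f=\sqrt{\log2r}$,

$$\mathcal B_0f=\frac{\sigma^2f'}{2r}\Big(\delta-2-\frac1{2\log2r}\Big).$$

Hence $L\Phi_f\le0$ on $\{V\ge r_0\}$. Since $\Phi_f\to\infty$ as $V\to\infty$, we get $\tau<\infty$ almost surely.

*Transience for $\delta>2$.* Take $f=r^{-\gamma}$ with $0<\gamma<\delta-2$. On $\{V\ge r_0\}$,

$$L\Phi_f\le0,\qquad\Phi_f\ge\tfrac12V^{-\gamma}+\gamma V^{-\gamma-3}e^{\eta w}.$$

Along $\mathcal R$, $\Phi_f\to0$ as $V\to\infty$. So $\mathbb P_x(\tau<\infty)\le2r_0^\gamma\Phi_f(x)<1$ for some $x$, and $X$ is transient. By supermartingale convergence, $\Phi_f(X_t)$ is almost surely bounded. Thus $w(X_t)=O(\log V_t)$, and $\sum_ip_i\log X^i_t\to-\infty$.

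*Persistence for $\delta<0$.* Let $0\le s<-\delta$ and $f=r^{s+2}$. Then $\Phi_f$ is bounded below, and $L\Phi_f\le-cV^s$ on $\{V\ge r_0\}$. Hence $\pi$ exists and $\pi(V^s)<\infty$.

*The converse.* Let $s\ge\max(0,-\delta)$. We show that no invariant probability satisfies $\pi(V^s)<\infty$. Suppose that one does.

Take $f=r^{s+7/4}-r^{s+2}$. For large $r$ we have $\mathcal B_0f\le-cr^{s-1/4}$, even when $s+\delta=0$. So $L\Phi_f\le0$ on $\{V\ge r_0\}$. Moreover $\Phi_f\ge-CV^{s+2}$, and $\Phi_f\to-\infty$ along $\mathcal R$. We can therefore choose $x$ with $V(x)>r_0$ such that

$$\Phi_f(x)<\min_{V=r_0}\Phi_f,\qquad\mathbb E_x\int_0^\tau V_t^s\,dt<\infty .$$

Choose $r_k\ge2r_{k-1}$, $k\ge1$, with $\mathbb E_x\int_0^\tau V_t^s\mathbf 1_{\{V_t\ge r_k\}}dt\le2^{-k}$. Put $\ell(r)=1+\sum_{k\ge1}\chi(r/r_k)$, where $\chi$ is smooth, nondecreasing, zero on $[0,1]$ and one on $[2,\infty)$. Then $\ell\to\infty$, and $\mathbb E_x\int_0^\tau V_t^s\ell(V_t)\,dt<\infty$.

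The function $r^{s+2}\ell(r)$ is admissible, and for it the right side of (12) is at most $CV^s\ell(V)$. Hence $\mathbb E_x[V_{\tau'}^{s+2}\ell(V_{\tau'})]$ is bounded over stopping times $\tau'\le\tau$. The variables $V_{\tau'}^{s+2}$ are thus uniformly integrable. Optional stopping and Fatou's lemma give $\mathbb E_x\Phi_f(X_\tau)\le\Phi_f(x)$, which contradicts the choice of $x$. This completes the proof of parts 1–3.

*The limit law.* For small $\gamma$ we have $Le^{\gamma V}\le Ce^{\gamma V}$, so $\sup_{u\le t}V_u$ has finite moments of all orders. Let $M_k(t)=\mathbb E_xV_t^{2k}$. Applying Proposition 2.10 to $r^{2k}$ and to $-r^{2k}$ gives

$$\Big|M_k(t)-\sigma^2k(2k+\delta-2)\int_0^tM_{k-1}(u)\,du\Big|\le C\Big(1+M_k(t)^{1-\frac1{4k}}+\int_0^t\mathbb E_xV_u^{2k-3}\,du\Big).$$

Let $\delta>0$. For $k=1$, the last integral is $o(t)$, because there is no invariant probability. For $k\ge2$, it is $o(t^k)$ as soon as $M_{k-1}(t)=O(t^{k-1})$. By induction,

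$$\frac{M_k(t)}{(\sigma^2t)^k}\longrightarrow\delta(\delta+2)\cdots(\delta+2k-2).$$

These are the moments of the chi-square law, and they determine it. ∎

**Proof of Theorem 2.5.** *Step 1: $\Lambda'(0)=\kappa$.* The explicit densities of the perturbed measures $\mu_i^\varepsilon$ show that the matrix $\lambda^\varepsilon$ is differentiable in $\varepsilon$. On the axes, $L_\varepsilon\tilde V=\varepsilon\hat F\cdot\nabla\tilde V$, while $\mu_i^\varepsilon(L_\varepsilon\tilde V)=-(\lambda^\varepsilon p)_i$. So the derivative $\dot\lambda$ at $0$ satisfies $\theta^T\dot\lambda p=\kappa$.

The matrix game $\lambda$ has the unique optimal strategies $\theta$ and $p$. Hence optimal strategies $\theta_\varepsilon,p_\varepsilon$ for $\lambda^\varepsilon$ converge to them. We have $\theta_\varepsilon^T\lambda^\varepsilon p\le\Lambda(\varepsilon)\le\theta^T\lambda^\varepsilon p_\varepsilon$, and both bounds equal $\kappa\varepsilon+o(\varepsilon)$.

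It now suffices to prove that $\pi_\varepsilon(K)\asymp1/I(\varepsilon)$, where $I(\varepsilon)=\int_1^\infty t^{\delta-1}e^{-\varepsilon t}dt$.

*Step 2: test functions.* Put $c_0=2\kappa/\sigma^2$, $c_+=c_0/2$ and $c_-=2c_0$. Define

$$k_\pm(r)=r^{\delta-1}e^{\mp r^{-1/2}-c_\pm\varepsilon r},\qquad\varphi_\pm(r)=\frac1{k_\pm(r)}\int_r^\infty k_\pm,\qquad f_\pm(r)=\int_1^r\varphi_\pm .$$

Then

$$\frac2{\sigma^2}\,\mathcal B_\varepsilon f_\pm=-1\mp\Big(\tfrac12r^{-3/2}+|c_\pm-c_0|\,\varepsilon\Big)\varphi_\pm. \tag{14}$$

We can also write

$$\varphi_\pm(r)=r\int_1^\infty t^{\delta-1}\exp\Big(\pm r^{-1/2}(1-t^{-1/2})-c_\pm\varepsilon r(t-1)\Big)dt .$$

Applying $(r\,d/dr)^k$ multiplies the integrand by at most $C_k(1+v)^k\le C_k'e^{v/2}$, where $v=c_\pm\varepsilon r(t-1)$. The substitution $t-1\mapsto2(t-1)$ then shows that the $f_\pm$ are admissible, uniformly in $\varepsilon$.

In particular, $\varphi_\pm$ varies by a bounded factor on $[r/2,2r]$, and $f_\pm(r)\ge cr\varphi_\pm(r)$ for $r\ge2$. For fixed $r$, we have $\varphi_\pm(r)\asymp I(\varepsilon)$. For fixed $\varepsilon$, the functions $\varphi_\pm$ are bounded.

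*Step 3: return times.* Fix $r_0$ large, with $K\subset\{V<r_0\}$, and then take $\varepsilon$ small. By (12)–(14), on $\{V\ge r_0\}$,

$$\Phi_{f_+}\ge0,\qquad L_\varepsilon\Phi_{f_+}\le-\frac{\sigma^2}2,\qquad\Phi_{-f_-}\ge-2f_-(V),\qquad L_\varepsilon\Phi_{-f_-}\le\frac{\sigma^2}2 .$$

The first two inequalities show that $\pi_\varepsilon$ exists, and that $\mathbb E_x\tau\le CI(\varepsilon)$ on $\{V=2r_0\}$.

For $f=r^2$ we have $L_\varepsilon\Phi_f\le C$. So $V$ is bounded in $L^2$ over stopping times before $\tau$, and we may apply optional stopping to $\Phi_{-f_-}$. For $x\in\mathcal R$ with $V(x)=2r_0$, (13) gives

$$\frac{\sigma^2}2\,\mathbb E_x\tau\ge f_-(2r_0)-f_-(r_0)-C\varphi_-(r_0)\big(r_0^{1/2}+\varepsilon r_0\big)\ge cr_0\varphi_-(r_0)\ge cI(\varepsilon).$$

The set $\{V=2r_0\}$ is compact and connected, since $V$ is proper and convex in logarithmic coordinates. The function $v(x)=\mathbb E_x\tau$ solves $L_\varepsilon v=-1$ near this set and is at least $c$ on it. Harnack's inequality, $\sup v\le C(\inf v+1)$, shows that $v\asymp I(\varepsilon)$ on the whole set.

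*Step 4.* Consider the cycles that go from $\{V=r_0\}$ to $\{V=2r_0\}$ and back. By Khasminskii's formula [Kha12, Chapter 4], $\pi_\varepsilon(K)$ is the mean time spent in $K$ during a stationary cycle, divided by the mean length of that cycle. By uniform ellipticity on $\{V\le2r_0\}$, the numerator and the mean length of the outward part are of order $1$. The return part has mean length of order $I(\varepsilon)$. ∎

## 3 Applications

### 3.1 A competitive Lotka–Volterra model

For $r>1$ and $\varsigma>0$, consider the Stratonovich system

$$\begin{aligned}dX^1&=X^1\,(3-3X^1-5X^2-X^3)\,dt+\varsigma X^1\circ dB^1,\\ dX^2&=X^2\,(3-2X^1-3X^2-4X^3)\,dt+\varsigma X^2\circ dB^2,\\ dX^3&=X^3\,\big(r-(r+1)X^1-(r-1)X^2-rX^3\big)\,dt+\varsigma X^3\circ dB^3 .\end{aligned}$$

This is (1) with $a=\varsigma^2I$ and $F_j=r_j(1-S)+\sum_ix_i\lambda_{ij}$, where $(r_1,r_2,r_3)=(3,3,r)$ and

$$\lambda=\begin{pmatrix}0&1&-1\\-2&0&1\\2&-1&0\end{pmatrix}.$$

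Assumption 2.1 holds with $\beta=1$. Since $\mu_iS=1$, the matrix of invasion rates is $\lambda$ for all $r$ and $\varsigma$. It satisfies Assumption 2.2, and $\Lambda=0$ with $p=(1,2,2)/5$.

**Proposition 3.1.** *As $\varsigma\to0$, the dimension $\delta$ tends to $-\infty$ if $r>3$ and to $+\infty$ if $1<r<3$. Hence, for small noise, this critical system is stochastically persistent if $r>3$ and transient if $1<r<3$.*

**Proof.** Put $\bar r=\sum_jp_jr_j$, so that $p\cdot F=\bar r(1-S)$. In (3) we may take $g_i(\log S)=S-(\bar r/r_i)\log S$. Then

$$\tilde V=1-p\cdot\log x+\bar r\,\log S\,\sum_i\frac{y_i}{r_i}$$

does not depend on $\varsigma$, and $\sigma^2$ is a constant times $\varsigma^2$. It suffices to show that $m$ tends to a limit with the sign of $3-r$.

*The limit of $m_i$.* For $\varsigma=0$, every interior orbit of $\mathcal M_{\{i,i+1\}}$ converges to $e_{i+1}$. The unstable manifold of $e_i$ in this face is a single orbit $O_i$. We claim that

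$$m_i\longrightarrow m_i^0:=\int_{O_i}F\cdot\nabla\tilde V\,dt=\bar r\int_{O_i}(S-1)\,dt .$$

The proof that (i) implies (ii) in Lemma 2.6 does not use ellipticity. It gives a function $u$ for $\varsigma=0$, and the same $u$ works for small $\varsigma$. So (4)–(9) hold uniformly for small $\varsigma\ge0$, with $\tilde h=L\tilde V$. Write $G^\varsigma$ for the corresponding potential. We use three facts.

First, $G^\varsigma\to G^0$ locally uniformly. Indeed, the trajectories converge on bounded time intervals, and (2), (4) and (7) control the remaining part of the integral.

Second, $G^0(s,k)\to m_i^0$ as $k\to-\infty$, locally uniformly in $s$. Indeed, after a time shift the orbit of $(s,k)$ converges to $O_i$, and (7) and (9) control the two ends of the integral.

Third, iterating (9) shows that for integers $l<k\le0$, the value $G^\varsigma(0,l)$ is within $Ce^{\gamma k}$ of an average of $G^\varsigma(\cdot,k)$. Under the averaging measure, $e^{2\eta w}$ has integral at most $C$, whereas $|G^\varsigma|\le Ce^{\eta w}$.

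Letting $l\to-\infty$, then $\varsigma\to0$, then $k\to-\infty$ proves the claim.

*The sign.* On $O_i$, put $A=\lambda_{i,i+1}$ and $B=|\lambda_{i+1,i}|$. Then

$$\dot S=(r_ix_i+r_{i+1}x_{i+1})(1-S)+(A-B)x_ix_{i+1}.$$

By variation of constants from $t=-\infty$, the difference $S-1$ has the sign of $A-B$ along $O_i$. Moreover,

$$\frac d{dt}\log(Ax_i+Bx_{i+1})=\frac{Ar_ix_i+Br_{i+1}x_{i+1}}{Ax_i+Bx_{i+1}}\,(1-S).$$

Hence $\int_{O_i}(S-1)\,dt=\log(A/B)/\tilde r_i$, for some $\tilde r_i$ between $r_i$ and $r_{i+1}$. It can be taken strictly between them when they differ. The three ratios $A/B$ are $\frac12$, $1$ and $2$, so

$$\sum_im_i^0=\bar r\,\log2\,\Big(\frac1{\tilde r_3}-\frac13\Big).$$

This has the sign of $3-r$. ∎

### 3.2 Stochastic replicator dynamics

Let $\lambda$ be a matrix with zero diagonal that satisfies Assumption 2.2 and $\Lambda=0$. Take $a$ constant and positive definite, and $F_j=\sum_iy_i\lambda_{ij}+b-S$ with $b$ large. The invasion rates are the $\lambda_{ij}$. The frequencies $y(X_t)$ follow the stochastic replicator dynamics of [FH92, HI09], with noise-corrected payoff matrix $\lambda^T$.

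Here $\delta$ has a closed form. Put $s_i^2=a_{ii}+a_{i+1,i+1}-2a_{i,i+1}$, and let $\Psi$ be the digamma function.

**Proposition 3.2.** *One has*

$$\delta=1+\frac{2\nu}{\sum_i\theta_i\langle e_i-p,a(e_i-p)\rangle}\ \sum_i\left[\Psi\Big(1+\frac{2\lambda_{i,i+1}}{s_i^2}\Big)-\Psi\Big(\frac{2|\lambda_{i+1,i}|}{s_i^2}\Big)\right].$$

*In particular $\delta>1$, so these critical systems are never persistent.*

**Proof.** We may take $\tilde V=-p\cdot\log y$, which gives the denominator $\sigma^2$. On $\mathcal M_{\{i,i+1\}}$, put $z=y_{i+1}$, $A=2\lambda_{i,i+1}/s_i^2$, $B=2|\lambda_{i+1,i}|/s_i^2$ and $D=A-B+1$. Then

$$L\tilde V=\tfrac12s_i^2\,D\,z(1-z),\qquad Lz^k=\tfrac12s_i^2\,k\,z^k(1-z)\big[(A+k)-(D+k)z\big].$$

Let $J_k=\frac12s_i^2\,m_i\big(y_iy_{i+1}^k\big)$, so that $m_i=DJ_1$. Since $z$ goes from $0$ to $1$, Itô's formula gives

$$(A+k)J_k-(D+k)J_{k+1}=1/k .$$

The process $\log(z/(1-z))$ has constant diffusion coefficient and drift bounded below by a positive constant. So it spends a bounded mean time in each unit interval, and $J_k=O(1/k)$. Writing $(D)_k=D(D+1)\cdots(D+k-1)$ and iterating,

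$$m_i=\sum_{k=1}^K\frac{(D)_k}{k\,(A+1)_k}+\frac{(D)_{K+1}}{(A+1)_K}J_{K+1}.$$

The last term is $O(K^{-B})$. The series sums to $\Psi(A+1)-\Psi(B)$, as one sees by differentiating Gauss' formula for ${}_2F_1(D,t;A+1;1)$ at $t=0$.

Finally, $\Psi(A+1)-\Psi(B)>\log(A/B)$. The relation $\lambda p=0$ gives $\lambda_{i,i+1}p_{i+1}\ge|\lambda_{i,i-1}|p_{i-1}$, so the product of the ratios $A/B$ is at least one. Hence $m>0$. ∎

**Remark 3.3.** Let $n=3$ and $a=\varsigma^2I$. For the symmetric zero-sum game the formula gives $\delta=2$. This agrees with [HI09, Corollary 3.12], by which planar Lebesgue measure in logarithmic coordinates is invariant. For any positive probability vectors $\theta$ and $p$, the choice $\lambda_{i,i\pm1}=\pm1/(\theta_ip_{i\pm1})$ is critical, and

$$\lim_{\varsigma\to\infty}\delta=1+\frac{2\sum_i\theta_ip_{i-1}}{\sum_i\theta_i|e_i-p|^2}.$$

This limit takes values on both sides of $2$, so null recurrence and transience both occur.

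### 3.3 A model with a higher-order interaction

Take any critical system satisfying Assumptions 2.1 and 2.2. For $t\in\mathbb R$, replace $F_1$ by $F_1-th$, where $h=x_2x_3/(1+S)^2$. The assumptions still hold, and the invasion rates do not change. Neither does the process on $\mathcal C$, which for $n=3$ is the whole extinction set.

**Proposition 3.4.** *The dimension is an affine function of $t$ with positive slope. In particular, every real value of $\delta$ occurs, for every $n\ge3$.*

**Proof.** Since $h$ vanishes on the axes, $\tilde V$, $\sigma^2$ and $\nu$ do not depend on $t$. On $\mathcal C$, the function $h$ vanishes outside $\mathcal M_{\{2,3\}}$, and on that face $\partial_1\tilde V=-p_1$. So $L\tilde V$ increases by $tp_1h$ on $\mathcal C$, and $m$ increases by $tp_1m_2(h)$.

The potential $G$ of $h$ is continuous and positive inside this face. By (9), the law of $X$ at its first visit to $\{x_2=x_3\}$ remains tight as the starting point tends to $e_2$. The strong Markov property then gives $m_2(h)>0$. ∎

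## 4 Conclusion

For cyclic communities, the critical case is decided by one further number $\delta$, which records what happens during the replacements of one species by the next. All three types of long-term behaviour occur. In particular, a positive growth rate is not necessary for stochastic persistence, even in competitive Lotka–Volterra models with nondegenerate noise. When $\delta<0$, the time spent in coexistence does not decline to zero as the threshold is approached.

Our proof uses ellipticity, and it treats cycles whose nodes are single species. It does not cover randomly switched differential equations, cycles between larger subcommunities, or the polygons of [BRY25] with more than three sides. We expect the same trichotomy in these settings. The main step would be an analogue of Lemma 2.8.
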